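# Periodic cyclic homology of matrix factorizations on singular schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efimov identified the periodic cyclic homology of matrix factorizations on a smooth quasi-projective variety with vanishing cohomology, and proposed a formula for singular schemes. We extend his theorem to all quasi-projective complex schemes, using the maximal separated quotient of periodic cyclic homology. Passing to this quotient changes nothing whenever the homology is finite-dimensional. The vanishing cycles must be taken on an affine modification of an ambient smooth variety. The proposed formula fails in general, but it gives the right answer for all sufficiently high powers of any potential.

## 1. Introduction

We work over $k=\mathbb C$. For $W\in\mathcal O(X)$, let $MF(X,W)$ be the $\mathbb Z/2$-graded dg category of coherent matrix factorizations modulo totalizations of short exact sequences. Let $(C,b,d)$ be its Hochschild complex, with Connes differential $d$. Then
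$$HP(X,W)=H(C((u)),\,b+ud)$$
carries a connection $\nabla_u$, functorial for dg functors, with a pole of order at most two on $C[[u]]$ [Ef, §3].

Put $X_0=W^{-1}(0)$, and let $\phi_W\mathbb C=\operatorname{Cone}(\mathbb C\to\psi_W\mathbb C)$, with monodromy $T$. Write $\widehat{RH}^{-1}(V,T)$ for $V((u))$ with connection $\partial_u+M/u$, where $e^{-2\pi iM}=T$.

### Known results

Efimov [Ef, Theorem 1.1] proved that for smooth quasi-projective $X$,
$$HP_\bullet(X,W)\cong\widehat{RH}^{-1}\big(H^{\bullet-1}(X_0,\phi_W\mathbb C_X),\ (-1)^\bullet T\big).\tag{1}$$
For singular $X$ he stated the expectation [Ef, §6]
$$HP_\bullet(X,W)\overset{?}{\cong}\widehat{RH}^{-1}\big(H_c^{\bullet-1}(X_0,\phi_W\mathbb C_X)^\vee,\ (-1)^\bullet T^\vee\big).\tag{2}$$

The closest results I know are the following.

* Pippi [Pi] treats affine complete intersections $X=V(f_1,\dots,f_r)\subset\mathbb A^n$ for which $f_1,\dots,f_r,W$ is a regular sequence. He identifies $HP(X,W)$ with the vanishing cohomology of $W+\sum p_if_i$ on $\mathbb A^{n+r}$. The proof uses an equivalence of categories which, like those of Orlov [Or] and Hirano [Hi], requires a regular section.
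* Kundu and Sreedhar [KS] give a Hochschild–Kostant–Rosenberg theorem for the Hochschild homology of $MF(X,W)$ when $X$ is a quasi-smooth Deligne–Mumford stack.
* Without a potential, Preygel [Pr2] identifies the $\mathbb Z$-graded periodic cyclic homology of coherent sheaves with Borel–Moore homology. Schefers [Sc] refines this microlocally for derived complete intersections.
* Davison and Pădurariu [DP] compare the vanishing cycles of $W+\sum p_if_i$ with those of $W|_X$ under a quasi-homogeneity hypothesis. Their example $f=x^a$, $W=x^b$, $a>b$, shows that the two differ in general.

I know of no general computation with a potential beyond complete intersections.

### New results

A *presentation* of $(X,W)$ consists of a smooth quasi-projective variety $Y$, a vector bundle $E$ of rank $r$ on $Y$, a section $s$ with zero scheme $X$, and an extension of $W$ to $Y$. **The section need not be regular.**

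Every quasi-projective pair has a presentation. Embed $X$ as a closed subscheme of an open set $Y_0\subset\mathbb P^N$, and then in $Y=Y_0\times\mathbb A^1$ by the graph of $W$. Its ideal $I$ is a quotient of a vector bundle $E^\vee$.

Define
$$\widetilde Y=\{(y,z)\in E:\ s(y)=W(y)z\},\qquad \Phi=(\phi_W\mathbb C_{\widetilde Y})|_{X_0}.$$
Here $X$ is embedded in $\widetilde Y$ as $\{z=0\}$. Informally, the Milnor fibre $\{W=t,\ s=0\}$ is replaced by the tube $\{W=t,\ |s|<\varepsilon|t|\}$.

Let $F^nHP$ be the image of $H(u^nC[[u]])$, the noncommutative Hodge filtration. Put
$$F^\infty=\bigcap_nF^nHP,\qquad \overline{HP}=HP/F^\infty .$$
Thus $\overline{HP}$ is the maximal Hausdorff quotient for the $u$-adic topology. It inherits the connection, because $\nabla_uF^n\subset F^{n-2}$.

**Theorem A.** *For every quasi-projective scheme $X$, every $W\in\mathcal O(X)$ and every presentation, there is an isomorphism of $\mathbb Z/2$-graded bundles with connection*
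$$\overline{HP}_\bullet(X,W)\cong\widehat{RH}^{-1}\big(H_c^{\bullet-1}(X_0,\Phi)^\vee,\ (-1)^\bullet T^\vee\big).$$
*Moreover, $HP=\overline{HP}$ if and only if $HP$ is finite-dimensional. This holds under the condition*

$(*)$ *at each $x\in X$, either $X$ is a local complete intersection or $\operatorname{pd}_{\mathcal O_{Y,x}}\mathcal O_{X,x}\le2$.*

Taking $Y=X$ and $E=0$ recovers (1), by duality. In general, $\overline{HP}$ has finite rank, a regular singularity and quasi-unipotent monodromy. Condition $(*)$ covers, for example, all subschemes of smooth surfaces and all reduced curves in smooth threefolds.

I do not know whether $F^\infty$ can be nonzero when $(*)$ fails. If it is, then $HP$ is infinite-dimensional, and no formula of the shape (2) can describe it.

Let $\pi:P\to Y$ be the total space of $E^\vee$, and put $G(y,p)=W(y)+\langle p,s(y)\rangle$. The topological part of the proof is a dimensional reduction theorem with no homogeneity hypothesis.

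**Theorem B.** *There is a monodromy-equivariant isomorphism $R\pi_!\,\phi_G\mathbb C_P\cong\Phi[-2r]$.*

To compare Theorem A with (2), we may assume that $Y$ is connected and that neither $s$ nor $W$ vanishes identically. In the excluded cases $\Phi=\phi_W\mathbb C_X$ directly.

Choose a log resolution $\rho:Y'\to Y$ of $I$ and $W$ which is an isomorphism over $\{s\ne0,\ W\ne0\}$. Write
$$I\mathcal O_{Y'}=\mathcal O\big(-\textstyle\sum a_iD_i\big),\qquad \operatorname{div}(W\circ\rho)=\sum b_iD_i.$$

**Theorem C.**

1. *If $b_i\ge a_i$ whenever $b_i>0$, then $\Phi\cong\phi_W\mathbb C_X$. In particular, for every quasi-projective $(X,W)$ and all $m\gg0$, formula (2) for the potential $W^m$ computes $\overline{HP}$. Under $(*)$ it computes $HP$.*
2. *If $dW$ is nonzero on the Zariski tangent space at $x\in X_0$, then $\Phi_x=0$. Formula (2) is false for $X=\{x_1^2+x_2^2+x_3^2=0\}$ and $W=x_1$.*

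The counterexample can also be deduced from [Pi]. The main new content is the formula for arbitrary $X$ in Theorem A, together with Theorems B and C(1).

When $s$ is not regular, $MF(P,G)$ describes the derived zero locus of $s$, which differs from $X$. We compare the two Hochschild complexes using an extra grading. In each degree of this grading, their difference is killed by a power of $u$.

## 2. Vanishing cycles

Fix a Hermitian metric on $E$. For $c>0$ put
$$U_c=\{(y,w)\in Y\times\mathbb C:\ e^w=W(y),\ \ c|s(y)|<|W(y)|\},$$
and let $j_c:U_c\to Y$ be the projection.

Over $\{W\ne0\}$, the map $\widetilde Y\to Y$ is an isomorphism, with $z=s/W$. The sets $\{y\in V,\ |z|<1/c\}$, for $V$ a neighbourhood of $x$ in $Y$, form a neighbourhood basis of $(x,0)$ in $\widetilde Y$. The definition of nearby cycles therefore gives
$$\Phi\cong\operatorname*{colim}_{c\to\infty}\operatorname{Cone}(\mathbb C_Y\to Rj_{c*}\mathbb C)\big|_{X_0}.\tag{3}$$
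Monodromy is induced by $w\mapsto w+2\pi i$, and all maps below commute with it.

### Proof of Theorem B

Let $a:\{(y,p,w):e^w=G(y,p)\}\to P$ be the projection, a local homeomorphism. Put $\mathcal K=[a_!\mathbb C\to\mathbb C_P]$, in degrees $0$ and $1$. Then $\phi_G\mathbb C_P$ is the restriction to $G^{-1}(0)$ of
$$\mathcal F=R\mathcal Hom(\mathcal K,\mathbb C_P).$$
Critical points of $G$ satisfy $s=0$, so $\phi_G\mathbb C_P$ is supported in $\pi^{-1}(X_0)\subset G^{-1}(0)$. By base change,
$$R\pi_!\phi_G\mathbb C_P=(R\pi_!\mathcal F)|_{X_0}.$$

Let $P_c=\{|p|\le c\}$. The stalk of $R\pi_!\big((a_!\mathbb C)_{P_c}\big)$ at $y$ is the compactly supported cohomology of
$$\{(p,w):\ |p|\le c,\ \ e^w=W(y)+\langle p,s(y)\rangle\}.$$
Projection to $w$ is proper with convex fibres. Its image is $\exp^{-1}\Delta$, where $\Delta$ is the closed disc with centre $W(y)$ and radius $c|s(y)|$. So the stalk is $R\Gamma_c(\exp^{-1}\Delta,\mathbb C)$. There are two cases.

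* If $0\notin\Delta$, then $\exp^{-1}\Delta$ is a disjoint union of compact contractible sets, each containing exactly one logarithm of $W(y)$.
* If $0\in\Delta$, then by convexity every fibre of $\operatorname{Im}:\exp^{-1}\Delta\to\mathbb R$ is empty or a closed half-line. Hence $R\Gamma_c=0$.

Restriction to $p=0$ therefore identifies $R\pi_!(\mathcal K_{P_c})$ with $[j_{c!}\mathbb C\to\mathbb C_Y]$, compatibly in $c$. Since $\pi^!\mathbb C_Y=\mathbb C_P[2r]$, Verdier duality gives
$$R\pi_*R\Gamma_{P_c}\mathcal F\cong R\mathcal Hom(R\pi_!\mathcal K_{P_c},\mathbb C_Y)[-2r]\cong\operatorname{Cone}(\mathbb C_Y\to Rj_{c*}\mathbb C)[-2r].$$
Locally on $Y$, every subset of $P$ that is proper over $Y$ lies in some $P_c$. So the colimit of the left side is $R\pi_!\mathcal F$. Restrict to $X_0$ and apply (3). ∎

### Proof of Theorem C

The assertions about $HP$ use Theorem A, whose proof does not use Theorem C.

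(1) By (3), the fibre of $\Phi\to\phi_W\mathbb C_X$ is the restriction to $X_0$ of
$$\operatorname*{colim}_c Rj_{c*}\mathbb C_{\{s\ne0\}},$$
where $\mathbb C_{\{s\ne0\}}$ denotes extension by zero inside $U_c$. This complex is $R\rho_*$ of the analogous complex on $Y'$. By proper base change, it suffices to show that the latter has zero stalk at each point where $W=0$.

Near such a point, choose analytic coordinates in which $W=\prod y_i^{b_i}$ and $|s|$ is comparable to $\prod|y_i|^{a_i}$. Up to cofinality in $c$, the stalk is a colimit of the cohomology of the pairs
$$\big(U,\ U\cap\{\textstyle\prod y_i^{a_i}=0\}\big),\qquad U=\big\{|y_i|<\varepsilon,\ \ e^w=\textstyle\prod y_i^{b_i},\ \ c\prod|y_i|^{a_i}<\prod|y_i|^{b_i}\big\}.$$
If some $i$ has $b_i=0<a_i$, scaling $y_i$ to zero is a homotopy of pairs that moves $U$ into the subspace. Otherwise $a_i\le b_i$ for all $i$, and $U$ is empty for $\varepsilon\le1\le c$. In both cases the relative cohomology vanishes.

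Replacing $W$ by $W^m$ multiplies every $b_i$ by $m$, so the hypothesis holds for $m\gg0$.

(2) At a critical point $(x,p)$ of $G$ we have $dW=-\langle p,ds\rangle$, which vanishes on $T_xX=\ker ds$. The first assertion follows from Theorem B.

In the example, $dW$ is nonzero on every tangent space along $X_0$. Thus $\Phi=0$, and $HP=0$ by Theorem A. But $\phi_W\mathbb C_X$ is supported at the origin, where the Milnor fibre $\{x_2^2+x_3^2=-t^2\}$ is homotopy equivalent to a circle. So the right side of (2) has rank one. ∎

## 3. Reduction to an affine comparison

Let $i:X\to Y$ be the inclusion. The exact functor $\pi^*i_*$ defines a dg functor
$$\Psi:MF(X,W)\to MF(P,G).$$

**Theorem 3.1.** *The map $\Psi_*:HP(X,W)\to HP(P,G)$ is surjective, and its kernel is contained in $F^\infty$. Under $(*)$ it is bijective.*

### Theorem 3.1 implies Theorem A

The complex $C((u))$ is a Banach space over $k((u))$. If its cohomology is finite-dimensional, the boundaries have finite codimension in the cycles. They are then closed, by the open mapping theorem, and so $F^\infty=0$.

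By (1), this applies to $(P,G)$. Since $\Psi_*$ preserves the filtrations, its kernel is exactly $F^\infty$. Hence $\overline{HP}(X,W)\cong HP(P,G)$, compatibly with connections.

Self-duality of vanishing cycles [Sa] and Theorem B give, for $Y$ connected of dimension $n$,
$$H^{j}(\phi_G\mathbb C_P)\cong H_c^{2n+2r-2-j}(\phi_G\mathbb C_P)^\vee\cong H_c^{2n-2-j}(X_0,\Phi)^\vee .$$
This preserves parity and identifies $T$ with the contragredient monodromy. Since $T$ is rational and quasi-unipotent, it is conjugate to its inverse, so the convention for $T^\vee$ is immaterial. Now apply (1) to $(P,G)$. ∎

### Standard facts

Gradings are cohomological. We regard dg categories up to Morita equivalence, as stable $\infty$-categories.

**(H1)** Hochschild homology, with its circle action, is a symmetric monoidal localizing invariant. It is computed by the usual mixed complex [Ke, Ho]. For a commutative dg algebra $B$, write $H_B=HH(B/k)$. For $B$-linear categories,
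$$HH(\mathcal C\otimes_B\mathcal C')=HH(\mathcal C)\otimes_{H_B}HH(\mathcal C'),\qquad HH(\mathcal C/B)=HH(\mathcal C)\otimes_{H_B}B .$$

**(H2)** In characteristic zero, complexes with circle action and mixed complexes form equivalent symmetric monoidal $\infty$-categories. Under this equivalence $H_B$ is, functorially in $B$, the derived de Rham algebra [TV, MRT]. If $(B,\partial)$ is semifree over a smooth algebra, this is $(\Omega_B,\partial,d)$, where $d$ has degree $-1$.

**(P)** The coderived category of a Noetherian curved dg ring is compactly generated by the finitely generated modules. Their absolute derived category embeds in it fully faithfully [Po, §3.11; EP, §1.5].

We write $\mathcal D(S,h)$ for the compact objects in the coderived category of a ring $S$ with curvature $h$. Exact dg functors preserving direct sums descend to coderived categories, and so do adjunctions between them.

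### Reduction to the affine case

**Lemma 3.2.** *If $X'\to X$ is a torsor under a vector bundle, pullback $HP(X,W)\to HP(X',W)$ is bijective and identifies the subspaces $F^\infty$.*

*Proof.* It suffices to show that a power of $u$ kills $H(Q[[u]])$, where $Q$ is the cone of the map of mixed complexes. Localization [EP, §1.10] and (H1) give Mayer–Vietoris triangles, as in [Ef, §5]. So we may assume that $X$ is affine and $X'=X\times\mathbb A^1$.

The right adjoint of $M\mapsto M[y]$ is the forgetful functor. By (P), the functor $MF(X,W)\otimes k[y]\to MF(X',W)$ is fully faithful. Its image generates, because of the exact sequences $0\to N[y]\to N[y]\to N\to0$.

The mixed complex $\Omega_{k[y]}$ is the sum of $k$ and a free module over $k[d]/(d^2)$. By (H1), $u$ kills $H(Q[[u]])$. ∎

By Jouanolou's trick, some torsor under a vector bundle on $Y$ is affine. Pull the presentation back to it; this preserves $(*)$. Then add a bundle with zero section to make $E$ trivial.

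By Lemma 3.2, applied to both $X$ and $P$, it suffices to prove Theorem 3.1 when
$$Y=\operatorname{Spec}R,\qquad s=(f_1,\dots,f_r),\qquad X=\operatorname{Spec}A,\quad A=R/I.$$
We assume this from now on. Let $K=R[\xi_1,\dots,\xi_r]$, with $\partial\xi_i=f_i$, be the Koszul algebra.

## 4. Hochschild homology of coherent sheaves

In this section all tensor products and Homs are derived, and $(-)^*$ is the dual over the ground field.

Let $B$ be a commutative dg $R$-algebra in degrees $\le0$. Assume that $R\to H^0B$ is surjective and that $H^*B$ is finitely generated over $R$. Let $\operatorname{Coh}B$ be the category of modules with finitely generated total cohomology.

Restriction $\operatorname{Coh}B\to\operatorname{Perf}R$ induces an $H_R$-linear map $HH(\operatorname{Coh}B)\to H_R$. Its source is an $H_B$-module, so adjunction gives a map of mixed $H_R$-modules
$$\theta_B:HH(\operatorname{Coh}B)\to\operatorname{Hom}_{H_R}(H_B,H_R).$$
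This map is natural for restriction along morphisms of such algebras.

**Proposition 4.1.** *The map $\theta_B$ is an equivalence. In particular, $HH(\operatorname{Coh}B)$ is bounded below.*

This is a form of the description by distributions on the derived loop space [Pr2, BN]. We include a proof because we need this particular map.

*Proof.* We may forget the circle action. We use the following standard fact.

(†) Let $M$ be a bounded above module, with finitely generated cohomology groups, over a Noetherian dg algebra in degrees $\le0$. Then $\operatorname{Hom}(M,-)$ commutes with filtered colimits of uniformly bounded below modules.

*Step 1: reduction to a rational point.* Both sides commute with field extensions $k'/k$. For the target this follows from (†).

For the source, $(\operatorname{Coh}B)\otimes k'\to\operatorname{Coh}(B\otimes k')$ is fully faithful by (†). Its image generates, by Noetherian induction. Indeed, dévissage reduces us to a reduced classical scheme. On a nonempty smooth affine open subset the structure sheaf generates, and the kernel of restriction is generated by sheaves on the complement.

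A complex over a Noetherian ring vanishes if all its derived fibres vanish. After extending the field, which we still call $k$, it therefore suffices to treat a rational point $x\in Y$. We must show that $\theta_B$ is an *$x$-equivalence*, meaning an equivalence after applying $-\otimes_Rk(x)$. We may assume $x\in\operatorname{Spec}H^0B$.

*Step 2: local duality.* Put $V=k(x)$ and $\Lambda=\operatorname{End}_B(V)$. The category $\operatorname{Coh}_xB$ of objects supported at $x$ is generated by $V$, so it is $\operatorname{Perf}\Lambda$. The action of $B\otimes\Lambda$ on $V$ gives a pairing
$$H_B\otimes HH(\Lambda)\to HH(\operatorname{End}_kV)=k .$$
We claim that its adjoint $\vartheta_B:HH(\Lambda)\to H_B^*$ is an $x$-equivalence.

Write $(-)^e$ for the enveloping algebra over $k$. We have $\Lambda=\operatorname{Hom}_{B^e}(B,\operatorname{End}_kV)$ as a $\Lambda$-bimodule. In these terms $\vartheta_B$ is the composite
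$$\operatorname{Hom}_{B^e}(B,\operatorname{End}_kV)\otimes_{\Lambda^e}\Lambda\longrightarrow\operatorname{Hom}_{B^e}(B,V^*\otimes_\Lambda V)\longrightarrow\operatorname{Hom}_{B^e}(B,B^*)=H_B^*.\tag{4}$$
The second arrow comes from the evaluation map
$$\operatorname{ev}:V^*\otimes_\Lambda V=\operatorname{Hom}_B(V,B^*)\otimes_\Lambda V\to B^* .$$
Both arrows are $R$-linear, since the action on $V$ factors through $B\otimes_R\Lambda$.

We have $H^{<0}\Lambda=0$ and $H^0\Lambda=k$. So the normalized bar resolution builds $\Lambda$ from free bimodules with generators in degrees $\ge0$. By (†), the first arrow of (4) is an equivalence.

The same argument, applied to the bar resolution of $V^*$, gives $\operatorname{Hom}_B(V,V^*\otimes_\Lambda V)=V^*$. Hence $\operatorname{Hom}_B(V,\operatorname{Cone}(\operatorname{ev}))=0$. Since $B\otimes_Rk(x)$ lies in $\operatorname{Coh}_xB$, it follows that $\operatorname{Hom}_R(k(x),\operatorname{Cone}(\operatorname{ev}))=0$.

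The $R$-module $k(x)$ is perfect and self-dual up to shift. So $\operatorname{ev}$ is an $x$-equivalence, and so is the second arrow of (4). This proves the claim.

*Step 3: conclusion.* The map $\vartheta_B$ factors as
$$HH(\operatorname{Coh}_xB)\to\operatorname{Hom}_{H_R}\big(H_B,HH(\operatorname{Perf}_xR)\big)\xrightarrow{\ \vartheta_R\ }\operatorname{Hom}_{H_R}(H_B,H_R^*)=H_B^* .$$
The functor $\operatorname{Hom}_{H_R}(H_B,-)$ preserves $x$-equivalences, because $k(x)$ is perfect. By Step 2 for $B$ and for $R$, the first arrow is an $x$-equivalence.

Localization gives $HH(\operatorname{Perf}_xR)=R\Gamma_xH_R$. Also $\operatorname{Coh}_xB=\operatorname{Coh}B\otimes_R\operatorname{Perf}_xR$. By (H1), forgetting supports is an $x$-equivalence on both the source and the target of that arrow. So $\theta_B$ is an $x$-equivalence. ∎

## 5. Adding the potential

We first record a form of Koszul duality; compare [Is, Po].

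**Lemma 5.1.** *Let $A'$ be a finitely generated algebra, and let $K'=A'[\xi_i]$ be the Koszul algebra of a finite sequence $g_i\in A'$. Let $p_i$ be variables of degree $2$. Then*
$$\mathsf U(M)=\big(M[p],\ \partial+\textstyle\sum p_i\xi_i\big)$$
*defines an equivalence $\operatorname{Coh}K'\simeq\mathcal D(A'[p],\sum p_ig_i)$.*

*Proof.* On all modules, $\mathsf U$ has the right adjoint $\mathsf U'=\operatorname{Hom}_{A'[p]}(\mathsf UK',-)$. Both functors are exact and preserve direct sums.

We have $\mathsf U'\mathsf UM=\operatorname{Hom}_{A'}(K',M)[p]$. Graded by degree in $p$, it is a complex of dg $K'$-modules with differential $\sum p_i\eta_i$, where $\eta_i=[\xi_i,-]$. The module $\operatorname{Hom}_{A'}(K',M)$ is cofree over the exterior algebra on the $\eta_i$, and their common kernel is $M$. So this complex is a right resolution of $M$, and the unit has coacyclic cone.

Grade $\mathsf U\mathsf U'N=(K')^\vee\otimes_{A'}N[p']$ by exterior degree. Its differential has components $\delta_-,\delta_0,\delta_+$ of degrees $-1,0,1$. The component $\delta_-$ makes it the Koszul resolution of $N$ for the elements $p_i'-p_i$. So the counit is surjective, and its kernel $Z$ is $\delta_-$-acyclic.

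The curved submodules $\delta_-Z_{j+1}\oplus Z_{>j}$ form a finite filtration of $Z$. Each successive quotient is contracted by $\delta_-^{-1}$. Thus the counit also has coacyclic cone.

Hence $\mathsf U$ is an equivalence of coderived categories. Canonical truncation shows that a finitely generated acyclic $K'$-module is absolutely acyclic. So the compact objects on the left form $\operatorname{Coh}K'$, by (P). ∎

Put
$$\Omega=\Omega_{k[t]},\qquad\widehat\Omega=\Omega\otimes_{k[t]}k[[t]],\qquad\Theta=\big[\widehat\Omega\to\widehat\Omega[t^{-1}]\big].$$
The complex $\Theta$ is a flat model for the local cohomology of $\Omega$ at $t=0$.

For a mixed $\Omega$-module $M$ and $\alpha\in k[[t]]dt$, let $C_\alpha(M)$ be the $\mathbb Z/2$-graded mixed complex $M\otimes_\Omega\Theta$, with $b$ replaced by $b+\alpha$. We let $t$ act on $R$-linear categories by $W$.

**Proposition 5.2.** *There is an $\alpha\in k[[t]]dt$ with the following property. Let $M_1\to M_2$ be a map of bounded below mixed $\Omega$-modules representing $HH(\operatorname{Coh}A)\to HH(\operatorname{Coh}K)$. Then $C_\alpha(M_1)\to C_\alpha(M_2)$ represents the map of mixed complexes induced by $\Psi$.*

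The value of $\alpha$ will play no role. The use of an auxiliary variable $\beta$ in the proof follows Preygel [Pr1].

*Proof.* Let $(S,h)$ be either $(A,0)$ or $(R[p],\sum p_if_i)$, and let $\beta$ have degree $2$. Put
$$\mathcal C=\mathcal D(S,h),\qquad\mathcal P=\mathcal D(S[\beta],h+\beta W).$$
By Lemma 5.1, $\mathcal C$ is $\operatorname{Coh}A$ or $\operatorname{Coh}K$ respectively. Restriction along $K\to A$ becomes the functor $M\mapsto M[p]$. Every construction below commutes with this functor.

*Step 1: inverting $\beta$.* We have
$$\mathcal P\otimes_{k[\beta]}k[\beta^{\pm1}]\simeq\mathcal D(S[\beta^{\pm1}],h+\beta W).$$
Full faithfulness follows from compactness and the telescope presentation of $N[\beta^{-1}]$. Every finitely generated curved module on the right has a finitely generated $S[\beta]$-lattice, spanned by generators and their differentials.

Setting $\beta=1$ identifies the right side with $MF(X,W)$ or $MF(P,G)$, and the functor between them with $\Psi$. It therefore suffices to compute $HH(\mathcal P/k[\beta])$ and invert $\beta$.

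*Step 2: completeness.* Apply Lemma 5.1 with the additional element $W$ and the additional variable $\beta$. By Proposition 4.1, $HH(\mathcal P/k)$ is bounded below.

In $H_{k[\beta]}=k[\beta,d\beta]$, the element $d\beta$ has degree $1$. So $k[\beta]$ has a semifree resolution over $H_{k[\beta]}$ with all generators in degree $0$. By (H1), $HH(\mathcal P/k[\beta])$ is bounded below. Since $\beta$ has positive degree, it is $\beta$-complete.

*Step 3: the $\beta$-torsion objects.* Let $\tau$ have degree $-1$, and put
$$\kappa=\big(k[t,\beta,\tau],\ t\partial_\tau+\beta\tau\big),\qquad\mathcal N=\operatorname{End}_{k[t,\beta]}(\kappa).$$
The module $\kappa$ has curvature $t\beta$. So $M\mapsto M\otimes_{k[t]}\kappa$ defines a $k[\beta]$-linear functor
$$\mathcal C\otimes_{k[t]}\mathcal N\to\mathcal P.\tag{5}$$
It is fully faithful. Indeed, adjunction with $\operatorname{Hom}_{k[t,\beta]}(\kappa,-)$ and compactness of $M$ give
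$$R\operatorname{Hom}(M\otimes\kappa,M'\otimes\kappa)=R\operatorname{Hom}(M,M'\otimes_{k[t]}\mathcal N)=R\operatorname{Hom}(M,M')\otimes_{k[t]}\mathcal N .$$

By Lemma 5.1, every object of $\mathcal P$ has the form $N=(M[\beta],\delta+\beta\xi)$, where $(M,\delta)\in\mathcal C$, $\xi^2=0$ and $[\delta,\xi]=W$. On $M\otimes\kappa$ we have
$$(1+\xi\partial_\tau)(\delta+W\partial_\tau+\beta\tau)(1-\xi\partial_\tau)=\delta+\beta\xi+\beta\tau .$$
Thus $M\otimes\kappa$ is a shift of the cone of $\beta$ on $N$. So $\beta$ is invertible on the quotient of $\mathcal P$ by the image of (5). By (H1) and Step 2,
$$HH(\mathcal P/k[\beta])\simeq\big(HH(\mathcal C)\otimes^L_\Omega\mathcal E\big)^\wedge_\beta,\qquad\mathcal E=HH(\mathcal N/k[\beta]).\tag{6}$$

*Step 4: identifying $\mathcal E$.* The algebra $\mathcal N/\beta$ is $k[t]$-linearly Morita equivalent to the category of perfect complexes supported at $t=0$. Hence $\mathcal E/\beta\simeq\Theta$ as a mixed $\Omega$-module.

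The internal derived endomorphisms of $\Theta$ are $\widehat\Omega$. Taking homotopy fixed points for the circle, its derived endomorphism complex as a mixed $\Omega$-module is $(\widehat\Omega[u],ud)$, with $u$ in degree $2$. This has no cohomology below degree $-1$, and its $H^{-1}$ is $k[[t]]dt$.

By Koszul duality, a $\beta$-complete $k[\beta]$-module with reduction $\Theta$ is the same as an action on $\Theta$ of
$$R\operatorname{End}_{k[\beta]}(k)=k[\epsilon]/(\epsilon^2),\qquad\deg\epsilon=-1.$$
This algebra has a free resolution with generators in degrees $-1,-3,-5,\dots$. By the vanishing just noted, an action is determined up to homotopy by the class of $\epsilon$ in $k[[t]]dt$.

Each class is realized by one of the complete modules $L_\alpha=(\Theta[\beta],\ b+\beta\alpha,\ d)$. So $\mathcal E^\wedge_\beta\simeq L_\alpha$ for some $\alpha$.

Finally, let $M$ be a bounded below model of $HH(\mathcal C)$. The ordinary tensor product $M\otimes_\Omega L_\alpha$ is bounded below, hence complete. It agrees with the derived tensor product modulo $\beta$, because $\Theta$ is flat. So it represents (6), naturally in $M$. Inverting $\beta$ and setting $\beta=1$ gives $C_\alpha(M)$. ∎

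## 6. The torsion estimate

Extend $K$ to a Tate resolution $\widetilde A=R[\xi_\nu]\to A$. It has finitely many generators in each homological degree $m_\nu\ge1$, and those of degree $1$ are exactly $\xi_1,\dots,\xi_r$.

For a semifree $R$-algebra $B$ with generators $\xi_\nu$ of positive homological degrees, put
$$\mathcal R(B)=\big(\Omega_{B/R}[u],\ \partial+ud\big)=R[u][\xi_\nu,z_\nu],\qquad z_\nu=d\xi_\nu .$$
This is the Rees algebra of the Hodge filtration on the relative derived de Rham complex. Grade it by
$$\ell(\xi_\nu)=m_\nu,\qquad\ell(z_\nu)=m_\nu-1,\qquad\ell(R[u])=0 .$$
The differential lowers $\ell$ by one.

After inverting $u$, the elements $(\partial+ud)\xi_\nu=\partial\xi_\nu+uz_\nu$ can replace the $z_\nu$ as free generators. Therefore
$$\mathcal R(B)[u^{-1}]\simeq R[u^{\pm1}].\tag{7}$$
The construction commutes with base change. It also preserves quasi-isomorphisms of semifree algebras, since it does so both modulo $u$ and after inverting $u$.

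**Lemma 6.1.** *Let $\mathcal Q=\mathcal R(\widetilde A)/\mathcal R(K)$. Each $H_\ell(\mathcal Q)$ is killed by a power of $u$. Under $(*)$, one power works for all $\ell$.*

*Proof.* Each $\mathcal Q_\ell$ is finitely generated over the Noetherian ring $R[u,z_1,\dots,z_r]$, and the differential is linear over this ring. By (7), $\mathcal Q[u^{-1}]$ is acyclic. This proves the first assertion.

The complex $\mathcal R(K)$ is bounded. For the second assertion it therefore suffices to kill $H_{>0}(\mathcal R)$ by one power of $u$, where $\mathcal R=\mathcal R(\widetilde A)$. This is local on $Y$, and both alternatives in $(*)$ are open conditions. So we may treat them separately, with $Y$ connected.

*Local complete intersections.* The cotangent complex of $A/R$ is $(I/I^2)[1]$, with $I/I^2$ projective over $A$. So $\mathcal R/u=\Omega_{\widetilde A/R}$ has homology only in $\ell=0$. The long exact sequence shows that $u$ is injective on $H_*(\mathcal R)$. By (7), $H_{>0}(\mathcal R)=0$.

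*Projective dimension at most two.* We may assume $I\ne0$. Choose a projective birational morphism $\rho:Y'\to Y$, with $Y'$ smooth, which principalizes $I$. Take an affine open $\operatorname{Spec}R'\subset Y'$ with $IR'=(g)$, and put $B'=\widetilde A\otimes_RR'$.

The module $\operatorname{Tor}_2^R(A,R')$ is a torsion submodule of a projective module, so it vanishes. Hence $B'$ has only the homology groups $H_0=R'/g$ and $H_1=J$, say.

Since $g$ is a boundary in $B'$, there is a map $K_g\to B'$ from the Koszul algebra of $g$. Its composite with $B'\to R'/g$ is a quasi-isomorphism. So $B'\simeq K_g\oplus J[1]$ as a $K_g$-module. The induced map from the derived symmetric algebra $\operatorname{Sym}_{K_g}(J[1])$ to $B'$ is an isomorphism on $H_0$ and $H_1$. Truncating, we see that $B'$ is equivalent to the trivial square-zero extension $R'/g\oplus J[1]$.

Give $J$ weight one. Then $B'$ has a weight-graded semifree model $B''=K_g[\eta_\nu]$, with all $\eta_\nu$ of positive weight. Let $\iota$ be contraction with the weight derivation. Cartan's formula gives
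$$[\partial+ud,\iota]=u\cdot\text{weight}\qquad\text{on }\mathcal R(B'').$$
So $u$ kills the homology in positive weights. The weight-zero part is the Koszul complex of the nonzerodivisor $g+uz\in R'[u,z]$. Thus $u$ kills the sheaves $\mathcal H_\ell(\rho^*\mathcal R)$ for all $\ell>0$.

Since $R\rho_*\mathcal O_{Y'}=\mathcal O_Y$, the projection formula gives $\mathcal R\simeq R\Gamma(Y',\rho^*\mathcal R)$. So $H_\ell(\mathcal R)$ is filtered by subquotients of the groups $H^a(Y',\mathcal H_{\ell+a})$ with $0\le a\le\dim Y$. For $\ell>0$ it is therefore killed by $u^{\dim Y+1}$. ∎

### Proof of Theorem 3.1

For $B=\widetilde A$ or $B=K$, the module $\Omega_B$ is semifree over $\Omega_R$, with finitely many generators in each degree. By (H2) and Proposition 4.1, $HH(\operatorname{Coh}B)$ is represented by
$$M_B=\operatorname{Hom}_{\Omega_R}(\Omega_B,\Omega_R).$$
As a graded module this is $\Omega_R\otimes_R(\Omega_{B/R})^\vee$, where $\vee$ is the graded $R$-dual. In particular it is bounded below.

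By Proposition 5.2, the map induced by $\Psi$ is represented by the surjection in an exact sequence
$$0\to N\to C_1\to C_2\to0,\qquad C_1=C_\alpha(M_{\widetilde A}),\quad C_2=C_\alpha(M_K).$$

*An extra grading.* Give $\Omega_R^j$ degree $j$. Give the dual of a monomial in the $\xi_\nu,z_\nu$ the degree $\ell$ of that monomial. Give the two Čech terms of $\Theta$ degrees $0$ and $1$. Call the total degree $\lambda$.

The three complexes are direct sums of their pieces of degree $\lambda\ge0$. Both $b+\alpha$ and $d$ raise $\lambda$ by one. The complex $C_2$ is bounded in $\lambda$.

*Each $H^\lambda(N[u])$ is killed by a power of $u$.* Filter $N[u]$ by form degree in $\Omega_R$, and then by Čech degree. This filtration is finite. Its graded pieces are shifts of
$$\big(\Omega_R^j\otimes_R\mathcal Q^\vee\big)\otimes_{k[t]}k[[t]]\qquad\text{and}\qquad\big(\Omega_R^j\otimes_R\mathcal Q^\vee\big)\otimes_{k[t]}k((t)).$$

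Here $\mathcal Q^\vee$ is the graded $R[u]$-dual of $\mathcal Q$, for the internal grading in which $u$, $z_\nu$, $\xi_\nu$ have weights $1$, $-1$, $0$. It is the free module on the dual monomials, because there are only finitely many monomials with given $\ell$ and a bounded number of factors $z_\nu$.

There is a first-quadrant spectral sequence of graded Ext modules
$$\operatorname{Ext}^a_{R[u]}(H_\ell\mathcal Q,R[u])\ \Longrightarrow\ H^{a+\ell}(\mathcal Q^\vee).$$
The claim now follows from Lemma 6.1, since $\Omega_R^j$ is flat over $R$, and $k[[t]]$ and $k((t))$ are flat over $k[t]$. Under $(*)$ the exponent is independent of $\lambda$, because $R[u]$ has finite global dimension.

*Completion.* A complex of free modules over the principal ideal domain $k[u]$ is a direct sum of two-term free resolutions of its cohomology groups. On the resolution of a module killed by $u^c$, multiplication by $u^c$ is null-homotopic. Hence $N[u^{\pm1}]$ has a contraction whose pole order is bounded in each degree $\lambda$.

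Under $(*)$ the pole order is bounded uniformly. The contraction then extends to $N((u))$, so $\Psi_*$ is bijective.

In general, the contraction extends to the $\mathbb Z$-graded complex with terms $N^\lambda((u))$. Therefore
$$C_1^\bullet((u))\to C_2^\bullet((u))\tag{8}$$
is a quasi-isomorphism of termwise completed complexes. Since $C_2$ is bounded, the total cohomology of the right side is $HP(P,G)$. This proves that $\Psi_*$ is surjective.

Finally, let $c\in C_1((u))$ be a cycle whose class maps to zero. Each coefficient of $c$ has finitely many homogeneous components. So $c=\sum_\lambda c_\lambda$, where the $c_\lambda\in C_1^\lambda((u))$ are cycles tending to zero $u$-adically.

Each $c_\lambda$ maps to a boundary, so it is a boundary by (8). Thus, for every $m$,
$$[c]=\Big[\sum_{\lambda>m}c_\lambda\Big].$$
For any fixed $n$, the sum on the right lies in $u^nC_1[[u]]$ when $m$ is large. Hence $[c]\in F^\infty$. This proves Theorem 3.1, and with it Theorem A. ∎

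## References

[BN] D. Ben-Zvi, D. Nadler, *Nonlinear traces*, arXiv:1305.7175.

[DP] B. Davison, T. Pădurariu, *Deformed dimensional reduction*, arXiv:2001.03275.

[Ef] A. I. Efimov, *Cyclic homology of categories of matrix factorizations*, IMRN (2018); arXiv:1212.2859.

[EP] A. I. Efimov, L. Positselski, *Coherent analogues of matrix factorizations and relative singularity categories*, Algebra Number Theory 9 (2015).

[Hi] Y. Hirano, *Derived Knörrer periodicity and Orlov's theorem for gauged Landau–Ginzburg models*, arXiv:1602.04769.

[Ho] M. Hoyois, *The homotopy fixed points of the circle action on Hochschild homology*, arXiv:1506.07123.

[Is] M. U. Isik, *Equivalence of the derived category of a variety with a singularity category*, IMRN (2013).

[Ke] B. Keller, *On the cyclic homology of exact categories*, J. Pure Appl. Algebra 136 (1999).

[KS] A. Kundu, B. Sreedhar, *A Hochschild–Kostant–Rosenberg type theorem for coherent matrix factorizations*, arXiv:2609.30018.

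[MRT] T. Moulinos, M. Robalo, B. Toën, *A universal Hochschild–Kostant–Rosenberg theorem*, Geom. Topol. 26 (2022).

[Or] D. Orlov, *Triangulated categories of singularities and equivalences between Landau–Ginzburg models*, Sb. Math. 197 (2006).

[Pi] M. Pippi, *On some (co)homological invariants of coherent matrix factorizations*, J. Noncommut. Geom. 17 (2023), 1299–1334.

[Po] L. Positselski, *Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence*, Mem. Amer. Math. Soc. 212 (2011).

[Pr1] A. Preygel, *Thom–Sebastiani and duality for matrix factorizations*, arXiv:1101.5834.

[Pr2] A. Preygel, *Ind-coherent complexes on loop spaces and connections*, Contemp. Math. 643 (2015).

[Sa] M. Saito, *Duality for vanishing cycle functors*, Publ. RIMS 25 (1989).

[Sc] K. Schefers, *A microlocal Feigin–Tsygan–Preygel theorem*, arXiv:2310.11045.

[TV] B. Toën, G. Vezzosi, *Algèbres simpliciales $S^1$-équivariantes, théorie de de Rham et théorèmes HKR multiplicatifs*, Compos. Math. 147 (2011).
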